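\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[breaklinks]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tb}{{|\hspace{-0.9pt}|\hspace{-0.9pt}|}}
\DeclareMathOperator{\lca}{lca}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Markov convexity and distorted trees: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the Mendel--Naor theorem that $p$-convexity and Markov $p$-convexity are equivalent for Banach spaces. One explicit mapping of the binary tree turns Markov convexity into martingale cotype. Their second main result, the failure of metric dichotomy for trees, is also reproved, in about a page and with stronger bounds, by examining a single tripod.
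\end{abstract}

\tableofcontents

\section{Introduction}

Fix $p\ge2$. A Banach space is called \emph{$p$-convex} if it has an equivalent norm for which, with some $\kappa>0$,
\begin{equation}\label{eq:modulus}
\|x\|=\|y\|=1\implies\Big\|\frac{x+y}{2}\Big\|\le1-\kappa\|x-y\|^p.
\end{equation}
By a theorem of Ribe~\cite{Ribe}, this property is determined by the metric of the space, and the Ribe program asks for a description of it in terms of distances alone. Bourgain~\cite{Bou} found such a description for the spaces that are $p$-convex for some $p$: they are those into which the complete binary trees do not embed with bounded distortion. To detect the exponent, Lee, Naor and Peres introduced the following invariant.

\begin{definition}[\cite{LNP}, in the form used in~\cite{MN}]
For a Markov chain $\{W_t\}_{t\in\Z}$ and $\tau\in\Z$, let $\{\widetilde W_t(\tau)\}_{t\in\Z}$ be a copy of the chain that agrees with it up to time $\tau$ and makes its later transitions independently. A metric space $(X,d)$ is \emph{Markov $p$-convex} if there is $\Pi\in(0,\infty)$ such that all Markov chains, and all mappings $f$ from their state spaces to $X$, satisfy
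\begin{equation}\label{eq:markov}
\sum_{k=0}^\infty\sum_{t\in\Z}\frac{\E\big[d\big(f(W_t),f(\widetilde W_t(t-2^k))\big)^p\big]}{2^{kp}}
\le\Pi^p\sum_{t\in\Z}\E\big[d\big(f(W_t),f(W_{t-1})\big)^p\big].
\end{equation}
The infimum of these $\Pi$ is denoted $\Pi_p(X)$.
\end{definition}

It was shown in~\cite{LNP} that $p$-convex spaces are Markov $p$-convex. Mendel and Naor proved the converse.

\begin{theorem}[{\cite[Thm.~1.3]{MN}}]\label{thm:main}
For Banach spaces, $p$-convexity is equivalent to Markov $p$-convexity.
\end{theorem}

Section~\ref{sec:convexity} contains a self-contained proof of Theorem~\ref{thm:main}, including the quantitative bounds of~\cite{MN}. It shows in addition that it suffices to assume~\eqref{eq:markov} for the downward random walks on binary trees.

\subsection{Growth rates for the distortion of binary trees}

Let $B_\infty$ be the infinite rooted binary tree, whose vertices are the finite strings of signs, and let $d_T$ be its path metric. We write $h(x)$ for the depth of $x$, $\lca(x,y)$ for the least common ancestor of $x$ and $y$, and $B_n=\{x:h(x)\le n\}$. The distortion of an injection $f$ is $\dist(f)=\|f\|_{\mathrm{Lip}}\|f^{-1}\|_{\mathrm{Lip}}$, and $c_X(B_n)$ is the infimum of $\dist(f)$ over the injections $f:(B_n,d_T)\to X$.

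For a Banach space $X$, the sequence $c_X(B_n)$ is either identically $1$ or at least a power of $\log n$~\cite{Bou}. The longest part of~\cite{MN} shows that there is no such gap for metric spaces (see also~\cite{Men}). The counterexamples constructed there are called \emph{$H$-trees}. Given a sequence $\{s(n)\}_{n=0}^\infty\subseteq[1,\infty)$, put
\begin{equation}\label{eq:htree}
d_s(x,y)=|h(x)-h(y)|+H(x,y),\qquad H(x,y)=\frac{2\big(m-h(\lca(x,y))\big)}{s(m)},
\end{equation}
where $m=\min\{h(x),h(y)\}$. We use the same spaces and change only their analysis.

\begin{theorem}\label{thm:trees}
Suppose that $s(n)\ge1$ and that both $s(n)$ and $n/s(n)$ are nondecreasing. Then $X=(B_\infty,d_s)$ is a metric space, and for all integers $0\le k<n$,
\begin{equation}\label{eq:trees}
\frac1{s(n)}\le\frac1{c_X(B_n)}\le\frac1{s(k)}+\frac3{n-k}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:trees}
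Let $s$ and $X$ be as in Theorem~\ref{thm:trees}.
\begin{enumerate}
\item[(i)] For every $n\ge1$ we have $s\big(\big\lfloor\frac{n}{40s(n)}\big\rfloor\big)\big(1-\frac{4s(n)}{n}\big)\le c_X(B_n)\le s(n)$.
\item[(ii)] If $s(n)=o(n)$, then $c_X(B_n)/s(n)\to1$.
\item[(iii)] If $s\equiv D$, then $d_T/D\le d_s\le d_T$, and for $\e\in(0,1)$ the inequality $c_X(B_n)\le D-\e$ forces $n\le3D^2/\e$.
\end{enumerate}
\end{corollary}

This contains Theorems~1.10 and~1.12 of~\cite{MN}, the second of which answers Fefferman's question on the local rigidity of binary trees. Those theorems assume $s\ge4$. They give (i) with the larger error $Cs(n)\log s(n)/\log n$, (ii) along a subsequence when $s(n)=o(\log n/\log\log n)$, and (iii) with the bound $D^{CD^2/\e}$.

\subsection{Overview of the proofs and relation to earlier work}

For Theorem~\ref{thm:main}, Mendel and Naor develop a nonlinear version of Pisier's renorming method~\cite{Pis}. They minimize over Markov chains with a prescribed drift and time horizon, concatenate two near-minimizers in random order, estimate the effect of the concatenation on each scale of~\eqref{eq:markov}, and let the horizon tend to infinity.

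We show that Pisier's original linear argument is enough. Let $F$ be a function on the discrete cube. Resample the $k$th coordinate at the odd multiples of $2^k$, which is the schedule of the reflected Gray code, and let a particle move with velocity $F$. One conditional expectation recovers the $k$th martingale difference of $F$ from the $k$th scale of~\eqref{eq:markov}. This gives martingale cotype (Proposition~\ref{prop:cotype}), and it is the new step.

The renorming that follows is Pisier's, and we include its proof. The implication from $p$-convexity to Markov $p$-convexity is the telescoping argument of~\cite{Bou,LNP,MN}, written in terms of average velocities. The use of a martingale as a source of increments has precedents: it is implicit in the concatenation of~\cite{MN}, and Ostrovskii~\cite{Ost} builds mappings of diamond graphs from $\delta$-trees in this way. Related work of Eskenazis, Mendel and Naor on diamond convexity is announced in~\cite{NPS}; we have not seen it.

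The lower bound for $H$-trees is obtained in~\cite[Secs.~5--6]{MN} by adapting a Ramsey argument of Matou\v{s}ek~\cite{Mat}, and then classifying the approximate midpoints, forks and $3$-paths of an $H$-tree. None of these steps is needed here. The horizontal term $H$ is nearly an ultrametric, so horizontal steps do not accumulate along a path. Hence two distant vertices whose images have about the same depth are strongly contracted. The intermediate value theorem finds such a pair in any tripod with long legs.

\section{The two notions of $p$-convexity are equivalent}\label{sec:convexity}

We begin with the easier implication. It uses the standard homogeneous form of~\eqref{eq:modulus} (see~\cite{Pis,BCL}), whose proof we recall for completeness.

\begin{lemma}\label{lem:homogeneous}
If a norm satisfies~\eqref{eq:modulus}, then there is $K>0$ such that for all $x,y$,
\begin{equation}\label{eq:homogeneous}
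\Big\|\frac{x+y}2\Big\|^p+\frac1{K^p}\Big\|\frac{x-y}2\Big\|^p\le\frac{\|x\|^p+\|y\|^p}2.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\|x\|=1$ and $y=rv$, where $\|v\|=1$ and $0\le r\le1$. Put $\delta=\|x-v\|$. Since $x\pm y=r(x\pm v)+(1-r)x$,
\[
\Big\|\frac{x-y}2\Big\|\le\frac{1-r}2+\frac{r\delta}2,\qquad
\Big\|\frac{x+y}2\Big\|^p\le\Big(\frac{1+r}2\Big)^{p-1}\Big(\frac{1+r}2-\kappa r\delta^p\Big)
\le\Big(\frac{1+r}2\Big)^p-\kappa\Big(\frac{r\delta}2\Big)^p.
\]
Also $(\frac{1+r}2)^p+(\frac{1-r}2)^p\le(\frac{1+r^2}2)^{p/2}\le\frac{1+r^p}2$. So~\eqref{eq:homogeneous} holds with $K^{-p}=2^{1-p}\min\{1,\kappa\}$.
\end{proof}

\begin{proposition}\label{prop:easy}
If the norm of $X$ satisfies~\eqref{eq:homogeneous}, then $\Pi_p(X)\le4K$.
\end{proposition}

\begin{proof}
Put $V_{k,t}=2^{-k}\big(f(W_t)-f(W_{t-2^k})\big)$ and $S_k=\sum_t\E\|V_{k,t}\|^p$. We may assume that $S_0<\infty$. Since $V_{k+1,t}$ is the average of $V_{k,t}$ and $V_{k,t-2^k}$, inequality~\eqref{eq:homogeneous} gives
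\[
S_{k+1}+\frac1{(2K)^p}\sum_t\E\|V_{k,t}-V_{k,t-2^k}\|^p\le S_k.
\]
Define $\widetilde V_{k,t}$ like $V_{k,t}$, with $\widetilde W_t(t-2^k)$ in place of $W_t$. Then $\widetilde V_{k,t}-V_{k,t-2^k}$ and $V_{k,t}-V_{k,t-2^k}$ have the same distribution, so the triangle inequality in $L_p$ yields
\[
\sum_t\E\|V_{k,t}-\widetilde V_{k,t}\|^p\le(4K)^p(S_k-S_{k+1}).
\]
Summing over $k$ gives~\eqref{eq:markov}.
\end{proof}

We turn to the converse. Let $\sigma_1,\sigma_2,\ldots$ be independent uniform signs. The \emph{downward walk} on $B_m$ is $W_t=(\sigma_1,\ldots,\sigma_t)$ for $0\le t\le m$, and it stays still before time $0$ and after time $m$. The process $\widetilde W(\tau)$ is obtained by replacing the signs $\sigma_u$, $u>\tau$, with independent copies.

Let $\theta=(\theta_0,\ldots,\theta_{n-1})$ be uniform on $\{-1,1\}^n$. For $F:\{-1,1\}^n\to X$ and $0\le k<n$ write
\[
\Delta_kF(\theta)=\E\big[\theta_kF(\theta)\,\big|\,\theta_{k+1},\ldots,\theta_{n-1}\big].
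\]
The functions $\theta_k\Delta_kF$ are the martingale differences of $F$ when the coordinates are revealed from last to first.

\begin{proposition}\label{prop:cotype}
Suppose that a Banach space $X$ satisfies~\eqref{eq:markov} for the downward walk on every $B_m$ and every $f:B_m\to X$. Then for every $n$ and every $F:\{-1,1\}^n\to X$,
\begin{equation}\label{eq:cotype}
\sum_{k=0}^{n-1}\E\|\Delta_kF\|^p\le2(p+1)\Pi^p\,\E\|F\|^p.
\end{equation}
\end{proposition}

\begin{proof}
Let $N=2^n$. For $u\ge N$ and $0\le k<n$, put $\theta_k(u)=\sigma_a$, where $a$ is the largest odd multiple of $2^k$ with $a\le u$. Different values of $k$ use different signs, so $\theta(u)$ is uniform on $\{-1,1\}^n$. Define $f:B_{2N-1}\to X$ by
\[
f(\sigma_1,\ldots,\sigma_t)=\sum_{N\le u\le t}F(\theta(u)).
\]
For this mapping the right-hand side of~\eqref{eq:markov} equals $\Pi^pN\,\E\|F\|^p$.

Fix $k<n$, an odd multiple $a$ of $2^k$ in $[N,2N)$, and $r\in\{1,\ldots,2^k\}$. Put $t=a+r-1<2N$, and let $\mathcal G$ be the $\sigma$-algebra generated by $\theta_{k+1}(a),\ldots,\theta_{n-1}(a)$. Write
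\[
Z:=f(W_t)-f\big(\widetilde W_t(t-2^k)\big)
=\sum_{u=a}^tF(\theta(u))+\Big[f(W_{a-1})-f\big(\widetilde W_t(t-2^k)\big)\Big].
\]
The bracket does not involve $\sigma_a$, because $t-2^k<a$, and neither do the generators of $\mathcal G$. For each of the $r$ times $u\in[a,t]$ we have $\theta_k(u)=\sigma_a$. We also have $\theta_j(u)=\theta_j(a)$ for $j>k$, because $[a,t]$ contains no multiple of $2^{k+1}$. Therefore
\[
\E[\sigma_aZ\mid\mathcal G]=r\,\Delta_kF(\theta(a)),
\]
and Jensen's inequality gives $\E\|Z\|^p\ge r^p\,\E\|\Delta_kF\|^p$.

For each $k$ there are $N/2^{k+1}$ choices of $a$, and distinct pairs $(a,r)$ give distinct times $t$. Hence the left-hand side of~\eqref{eq:markov} is at least
\[
\sum_{k=0}^{n-1}\frac N{2^{k+1}}\sum_{r=1}^{2^k}\frac{r^p}{2^{kp}}\,\E\|\Delta_kF\|^p
\ge\frac N{2(p+1)}\sum_{k=0}^{n-1}\E\|\Delta_kF\|^p.\qedhere
\]
\end{proof}

Pisier's argument~\cite{Pis} now gives~\cite[Thm.~2.4]{MN}, with the constant improved by a factor of $2$.

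\begin{theorem}\label{thm:renorm}
Under the hypothesis of Proposition~\ref{prop:cotype}, for every $\e\in(0,1)$ there is a norm $\tb\cdot\tb$ on $X$ such that $(1-\e)\|x\|\le\tb x\tb\le\|x\|$ and
\begin{equation}\label{eq:renorm}
\tb\tfrac{x+y}2\tb^p\le\frac{\tb x\tb^p+\tb y\tb^p}2-c\,\big\|\tfrac{x-y}2\big\|^p
\qquad\text{for all }x,y\in X,\quad\text{where }c=\frac{1-(1-\e)^p}{2(p+1)\Pi^p}.
\end{equation}
\end{theorem}

\begin{proof}
Define
\[
J(F)=\E\|F\|^p-c\sum_k\E\|\Delta_kF\|^p,\qquad\tb x\tb^p=\inf\{J(F):\E F=x\},
\]
where $F$ ranges over the $X$-valued functions on cubes of all dimensions. By~\eqref{eq:cotype} and Jensen's inequality, $J(F)\ge(1-\e)^p\|\E F\|^p$. Together with the choice $F\equiv x$, this gives $(1-\e)\|x\|\le\tb x\tb\le\|x\|$. Clearly $\tb\lambda x\tb=|\lambda|\,\tb x\tb$.

Let $F_+,F_-:\{-1,1\}^n\to X$ have means $x,y$, and define $F$ on $\{-1,1\}^{n+1}$ by $F(\theta,\pm1)=F_\pm(\theta)$. Then $\E F=\frac{x+y}2$, $\Delta_nF=\frac{x-y}2$, and $\Delta_kF(\theta,\pm1)=\Delta_kF_\pm(\theta)$ for $k<n$. Thus
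\[
J(F)=\frac{J(F_+)+J(F_-)}2-c\,\big\|\tfrac{x-y}2\big\|^p.
\]
The case $F_+=F_-$ shows that the dimension can be raised without changing the mean or $J$, so it is no restriction that $F_+$ and $F_-$ are defined on the same cube. Taking infima proves~\eqref{eq:renorm}.

In particular $\tb\cdot\tb^p$ is midpoint convex. By homogeneity, it follows that
\[
\tb x+y\tb^p\le\lambda^{1-p}\tb x\tb^p+(1-\lambda)^{1-p}\tb y\tb^p
\]
for every dyadic rational $\lambda\in(0,1)$. For $x,y\ne0$, letting $\lambda\to\tb x\tb/(\tb x\tb+\tb y\tb)$ gives the triangle inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Markov $p$-convexity is unaffected by passing to an equivalent norm, so Lemma~\ref{lem:homogeneous} and Proposition~\ref{prop:easy} give one implication. For the other, the norm of Theorem~\ref{thm:renorm} satisfies~\eqref{eq:modulus} with $\kappa=c/(p2^p)$, since $(1-u)^{1/p}\le1-u/p$ on $[0,1]$.
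\end{proof}

\section{Long tripods are distorted in $H$-trees}\label{sec:trees}

Throughout this section $s$ is as in Theorem~\ref{thm:trees}, and $H$ is given by~\eqref{eq:htree}. The following estimate yields both the triangle inequality for $d_s$ and the distortion bound. Its point is that the horizontal steps enter through their maximum rather than their sum.

\begin{lemma}\label{lem:chain}
Let $x_0,\ldots,x_\ell\in B_\infty$, where $\ell\ge1$, and let $j=\min_ih(x_i)$. Then
\begin{equation}\label{eq:chain}
H(x_0,x_\ell)\le\max_{1\le i\le\ell}H(x_{i-1},x_i)
+\frac1{s(j)}\Big(\sum_{i=1}^\ell|h(x_i)-h(x_{i-1})|-|h(x_0)-h(x_\ell)|\Big).
\end{equation}
\end{lemma}

\begin{proof}
For $m\ge0$ put $\rho_m(x,y)=\frac2{s(m)}\max\{0,\,m-h(\lca(x,y))\}$. This equals $H(x,y)$ when $m=\min\{h(x),h(y)\}$. For $m\ge j$,
\begin{equation}\label{eq:levels}
\rho_j\le\rho_m\le\rho_j+\frac{2(m-j)}{s(j)}.
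\end{equation}
The first inequality holds because $m/s(m)-a/s(m)$ is nondecreasing in $m$ for each $a\ge0$, and the second because $s(m)\ge s(j)$.

In any rooted tree $h(\lca(x,z))\ge\min\{h(\lca(x,y)),h(\lca(y,z))\}$, so $\rho_j$ satisfies the ultrametric inequality. Using the first inequality in~\eqref{eq:levels}, we get
\[
\rho_j(x_0,x_\ell)\le\max_i\rho_j(x_{i-1},x_i)\le\max_iH(x_{i-1},x_i).
\]
Now apply the second inequality in~\eqref{eq:levels} to $(x_0,x_\ell)$, with $m=\min\{h(x_0),h(x_\ell)\}$. This proves~\eqref{eq:chain}, because the sequence visits depth $j$ and hence
\[
\sum_{i=1}^\ell|h(x_i)-h(x_{i-1})|\ge h(x_0)+h(x_\ell)-2j=|h(x_0)-h(x_\ell)|+2(m-j).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
The function $d_s$ is symmetric, and $d_T/s(n)\le d_s\le d_T$ on $B_n$. Since $s\ge1$, the case $\ell=2$ of~\eqref{eq:chain} implies the triangle inequality. So $d_s$ is a metric and $c_X(B_n)\le s(n)$.

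The second inequality in~\eqref{eq:trees} is trivial if $n-k=1$, so assume that $n-k\ge2$. Let $f:B_n\to X$ be an injection with Lipschitz constant $L$. Then $g=h\circ f$ is also $L$-Lipschitz. Only $2^k-1$ points of $X$ have depth less than $k$, while $B_n$ has $2^k$ disjoint subtrees rooted at depth $k$. Hence $g\ge k$ on one of these subtrees.

In this subtree, take a child $o$ of the root, and follow each of the three edges at $o$ onward to a leaf. This gives a tripod whose legs have length at least $n-k-1$. Name its endpoints $u,z,v$ so that $g(u)\le g(z)\le g(v)$. Since $g$ changes by at most $L$ along each edge, some vertex $w$ on the path from $u$ to $v$ satisfies $|g(w)-g(z)|\le L/2$. The path from $z$ to $w$ contains the whole leg of $z$, so its length $\ell$ is at least $n-k-1\ge(n-k)/2$.

Apply Lemma~\ref{lem:chain} to the image of this path. It gives $H(f(z),f(w))\le L+L\ell/s(k)$. Therefore
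\[
\frac1{\dist(f)}\le\frac{d_s(f(z),f(w))}{L\ell}\le\frac1{s(k)}+\frac3{2\ell}\le\frac1{s(k)}+\frac3{n-k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:trees}]
For (i), take $k=\lfloor n/(40s(n))\rfloor$ in~\eqref{eq:trees}. Then $3/(n-k)\le4/n$, so
\[
c_X(B_n)\ge\frac{s(k)}{1+4s(k)/n}\ge s(k)\Big(1-\frac{4s(n)}n\Big).
\]
For (ii), fix $\alpha\in(0,1)$ and take $k=\lfloor\alpha n\rfloor$ with $n$ large. Since $s(n)/s(k)\le n/k$,
\[
1\le\frac{s(n)}{c_X(B_n)}\le\frac nk+\frac{3s(n)}{n-k}\xrightarrow[n\to\infty]{}\frac1\alpha.
\]
Now let $\alpha\to1$. For (iii), the comparison with $d_T$ is immediate from~\eqref{eq:htree}, and the choice $k=0$ gives $\frac3n\ge\frac1{D-\e}-\frac1D\ge\frac\e{D^2}$.
\end{proof}

\section{Discussion and questions}

Proposition~\ref{prop:easy} and Theorem~\ref{thm:renorm} show that the downward walks on binary trees determine the Markov $p$-convexity constant of a Banach space up to a universal factor. The proof adds and averages vectors, so it does not say whether the same is true for a general metric space.

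The lower bound in Theorem~\ref{thm:trees} uses the branching of $B_n$ only to avoid the top $k$ levels of $X$ and to find one tripod. When $s\equiv D$ the first step is unnecessary. Thus a single vertex of degree three, with three long legs attached, already forces distortion close to $D$. We have not determined whether the bound $3D^2/\e$ in Corollary~\ref{cor:trees} has the optimal order of magnitude.

\end{document}
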